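\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\F{{\mathbb F}}\def\P{{\mathbb P}}\def\T{{\mathbb T}}
\def\AA{{\mathbf A}}
\def\calA{{\mathcal A}}\def\calB{{\mathcal B}}
\def\calP{{\mathcal P}}\def\calX{{\mathcal X}}
\def\frM{{\mathfrak M}}
\def\e{{\rm e}}
\def\Br{{\rm Br}}\def\Brv{{{\rm Br}_{\rm vert}}}
\def\Gal{{\rm Gal}}\def\Frob{{\rm Frob}}
\def\val{{\rm val}}\def\inv{{\rm inv}}

\begin{document}

\title{Almost primes and rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harpaz, Skorobogatov and Wittenberg showed that the vertical
Brauer--Manin obstruction controls the everywhere locally soluble fibres
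of a pencil of varieties over $\Q$, provided the degenerate fibres lie
above rational points and are split by abelian extensions. Their proof
rests on the theorem of Green, Tao and Ziegler on linear equations in
primes. We give a proof that uses neither this theorem, nor the inverse
theorem for the Gowers norms, nor nilsequences. Primes are replaced by
products of one large and several small primes, which can be handled with
the Cauchy--Schwarz inequality, Parseval's identity and the
Siegel--Walfisz theorem.
\end{abstract}

\maketitle

\section*{Introduction}

The main theorem of Harpaz, Skorobogatov and Wittenberg in \cite{HSW},
restated below as Theorem~\ref{main}, produces everywhere locally soluble
fibres in pencils of varieties over $\Q$ with any number of degenerate
fibres. Nearly all the depth of its proof lies in one citation, the
theorem of Green, Tao and Ziegler on simultaneous prime values of linear
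polynomials \cite{GT1,GT2,GTZ}. In this note we replace that citation by a
few pages of classical analysis.

The method goes back to Hasse's work on quadratic forms. One looks for a
rational point of $\P^1$ that meets each point of degeneration at a single
prime outside a given finite set, and the reciprocity law then shows that
this prime splits in the relevant abelian field. Colliot-Th\'el\`ene and
Sansuc \cite{CSan} obtained such points from Schinzel's Hypothesis~(H),
and the method was developed further in \cite{CS,CSS}. Additive
combinatorics entered the subject with the work of Browning, Matthiesen
and Skorobogatov on conic bundles \cite{BMS}. After \cite{HSW},
non-abelian splitting fields were treated by Browning and Matthiesen
\cite{BM} and by Harpaz and Wittenberg \cite{HW}, the latter using a
theorem of Matthiesen \cite{M}, and Kai \cite{Kai} extended the result of
\cite{HSW} to number fields. These unconditional results all depend on
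the inverse theorem for the Gowers norms \cite{GTZ} and on the
equidistribution theory of nilsequences \cite{GT3}, or on later
refinements of them. We know of no earlier proof of Theorem~\ref{main}
that avoids these tools.

Hasse's argument is not harmed by additional prime factors, as long as
they are known in advance to split. Our observation is that such factors
make the analytic problem much easier. Dirichlet convolution with a set of
small primes raises the order of Gowers uniformity by one, with polynomial
bounds (Proposition~\ref{raise}). Starting from the distribution of
primes in arithmetic progressions, we reach any desired order by
repeating this operation. As the bounds are polynomial, we can afford to
lose powers of the logarithm, so no pseudorandom majorant or transference
principle is needed either. The price is that we obtain almost primes: we
do not reprove the Green--Tao--Ziegler theorem itself.

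The use of small prime factors as a source of cancellation is due to
Daboussi and K\'atai \cite{Ka}. Frantzikinakis and Host \cite{FH} combined
it with the inverse theorem to study the Gowers norms of multiplicative
functions. Our proof of Proposition~\ref{raise} is inspired by the degree
lowering method of Peluse \cite{P} and Peluse--Prendiville \cite{PP},
which Grimmelt and Ter\"av\"ainen \cite{GrT} have applied to linear
patterns with random coefficients. Menon \cite{Me} also estimates Gowers
norms of convolutions without the inverse theorem, in a problem about sums
of digits. What appears to be new here is Lemma~\ref{minor} and the
resulting Proposition~\ref{raise}.

Section~\ref{one} contains the estimate for convolutions, and
Section~\ref{two} applies it to values of linear polynomials. In
Section~\ref{three} we deduce Theorem~\ref{main} by a shortened form of
the argument of \cite{CSS,HSW}. Apart from textbook facts, we quote only
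the Siegel--Walfisz theorem, class field theory over $\Q$, the Lang--Weil
estimate and Harari's formal lemma. The original proof depends on all of
these as well.

\section{Gowers norms of Dirichlet convolutions}\label{one}

Write $[N]=\{1,\ldots,N\}$, $\T=\R/\Z$ and $\e(\theta)=\exp(2\pi i\theta)$,
and let $\|\theta\|$ be the distance from $\theta$ to the nearest integer.
For a function $f$ on an abelian group put
$\Delta_hf(x)=f(x)\overline{f(x+h)}$. For $f:\Z\to\C$ and $h\in\Z^k$ put
$\Delta_hf=\Delta_{h_1}\cdots\Delta_{h_k}f$, which means $f$ if $k=0$.
If $f$ is supported on $[N]$ and $k\geq1$, its Gowers norm is defined by
$$\|f\|_{k,N}=\big(N^{-k-1}U_k(f)\big)^{1/2^k},\qquad
U_k(f)=\sum_{h\in\Z^k}\sum_{x\in\Z}\Delta_hf(x).$$
We have $U_1(f)=|\sum_x f(x)|^2$ and
$U_{k+1}(f)=\sum_{y\in\Z}U_k(\Delta_yf)$, so $U_k(f)\geq0$. If $|f|\leq1$,
then $\|f\|_{k,N}\leq1$. The Fourier transform
$\hat f(\xi)=\sum_xf(x)\e(-\xi x)$ satisfies
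\begin{equation}\label{square}
|\hat f(\xi)|^2=\sum_{|y|<N}\e(\xi y)\sum_x\Delta_yf(x).
\end{equation}
In this section implied constants depend only on $k$.

We begin with a form of the standard generalised von Neumann inequality,
compare \cite{G,GT1}.

\begin{lemma}\label{cs}
Let $v_1,\ldots,v_k$ be elements of an abelian group $\Gamma$, where
$k\geq1$. Let $f_1,\ldots,f_k:\Gamma\to\C$ be bounded by $1$, each being
non-zero at no more than $V$ points. For any $w:\Z\to\C$ supported on
$[N]$ we have
$$\Big|\sum_{x\in\Z}\sum_{z\in\Gamma}w(x)\prod_{j=1}^kf_j(z+xv_j)\Big|
\ll VN\|w\|_{k,N}.$$
\end{lemma}
{\em Proof.} The substitution $z\mapsto z-xv_k$ reduces us to $v_k=0$, and
the case $k=1$ is then clear. For $k\geq2$, apply Cauchy--Schwarz in $z$
to remove $f_k$. The square of the left hand side is at most
$$V\sum_{|h|<N}\sum_{x,z}\Delta_hw(x)\prod_{j<k}(\Delta_{hv_j}f_j)(z+xv_j)
\ll V^2N\sum_{|h|<N}\|\Delta_hw\|_{k-1,N}\ll V^2N^2\|w\|_{k,N}^2,$$
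by induction and H\"older's inequality. $\Box$

\medskip

For the rest of this section fix integers $k\geq2$, $H\geq2$, $M\geq1$ and
a set $\calA$ of integers in $(H/2,H]$. Put
$$N=HM,\qquad s=k-2,\qquad m=2^s,\qquad Q=H^{2^{m+1}}.$$
Let $\frM$ be the set of $\eta\in\T$ such that $\|q\eta\|\leq Q/N$ for
some $q\in[Q]$. Its measure is at most $2Q^2/N$.

The idea of the next lemma is that a dominant frequency of $\Delta_{ah}F$
must behave like a polynomial in $a$, whereas a solution $\xi$ of
$a\xi=\eta$ behaves like $1/a$.

\begin{lemma}\label{minor}
Let $F:\Z\to[-1,1]$ be supported on $[N]$. For $h\in\Z^s$ and $\eta\in\T$
put
$$R(h,\eta)=\frac1{HN^2}\sum_{a\in\calA}\
\max_{\xi\in\T,\ a\xi=\eta}\big|\widehat{\Delta_{ah}F}(\xi)\big|^2.$$
Then $R(h,\eta)\leq1$, and $R(h,\eta)\ll H^{-1/2^m}$ if $\eta\notin\frM$.
\end{lemma}
{\em Proof.} The first bound is trivial. For each $a\in\calA$ choose
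$\xi_a$ attaining the maximum. Put $w_y(a)=\e(\xi_ay)$ for $a\in\calA$, and
$w_y(a)=0$ otherwise. By (\ref{square}) and Lemma~\ref{cs}, applied to $m$
functions on $\Z$,
$$R(h,\eta)=\frac1{HN^2}\sum_{|y|<N}\sum_{a,x}w_y(a)
\prod_{\omega\in\{0,1\}^s}(\Delta_yF)(x+a\,\omega\cdot h)
\ll\frac1N\sum_{|y|<N}\|w_y\|_{m,H}.$$
Using H\"older's inequality and expanding $U_m(w_y)$ we get
\begin{equation}\label{cubes}
R(h,\eta)^{2^m}\ll\frac1{H^{m+1}}\sum_{a,u}
\Big|\frac1N\sum_{|y|<N}\e(\theta y)\Big|,\qquad
\theta=\sum_{\omega\in\{0,1\}^m}(-1)^{|\omega|}\xi_{a+\omega\cdot u}.
\end{equation}
Here $|\omega|=\sum\omega_j$, and the outer sum is over those
$(a,u)\in\Z\times\Z^m$ for which every $a+\omega\cdot u$ is in $\calA$.
These points lie in $[-H,H]^{m+1}$. Consider the integers
$$P=\prod_{\omega\in\{0,1\}^m}(a+\omega\cdot u),\qquad
q=\sum_{\omega\in\{0,1\}^m}(-1)^{|\omega|}\frac{P}{a+\omega\cdot u}.$$
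They satisfy $P\leq Q^{1/2}$ and $|q|\leq2^mP\leq Q$. Since $b\xi_b=\eta$
for every $b\in\calA$, we have $P\theta=q\eta$ in $\T$.

As a polynomial in $(a,u)$, the expression $q$ is non-zero: setting $a=0$
gives $\prod_{\omega\neq0}\omega\cdot u$. Hence only $O(H^m)$ terms of
(\ref{cubes}) have $q=0$, and each of them is $O(1)$. For the other terms
the assumption $\eta\notin\frM$ gives
$$\|\theta\|\geq\|q\eta\|/P>Q^{1/2}/N\geq H/N,$$
so the geometric sum over $y$ is $O(N/H)$. Thus
$R(h,\eta)^{2^m}\ll1/H$. $\Box$

\begin{prop}\label{raise}
Let $f:\Z\to[-1,1]$ be supported on $[M]$, and suppose that
$$F(n)=\sum_{a\in\calA,\ a\mid n}f(n/a)$$
is bounded by $1$ in absolute value. Put $\rho=\|f\|_{k-1,M}$ if $k\geq3$,
and $\rho=M^{-1}\sup_{\eta\in\frM}|\hat f(\eta)|$ if $k=2$. Then
$$\|F\|_{k,N}^{2^{2k-1}}\ll H^{-1/2^m}+Q^2\rho.$$
\end{prop}
{\em Proof.} For $a\in\calA$ and $h\in\Z^s$ write $g=\Delta_hf$,
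$G=\Delta_{ah}F$ and
$$I(a,h)=\sum_{b,y,z\in\Z}g(b)\,G(ab+y)\,G(ab+z)\,G(ab+y+z).$$
This vanishes for all but $O(HM^s)$ pairs $(a,h)$.

{\em Step} 1. We claim that
\begin{equation}\label{dual}
\|F\|_{k,N}^{2^{k+s}}\ll\frac1{HM^s}\sum_{a,h}\frac{|I(a,h)|}{MN^2}.
\end{equation}
In the sum defining $U_k(F)$, replace the factor $F(x)$ by its definition.
For $s=0$ this gives $U_2(F)=\sum_aI(a,0)$, and the claim follows. For
$s\geq1$ it gives
$$U_k(F)=\sum_{a\in\calA}\ \sum_{|y|,|z|<N}\ \sum_{b\in[M]}\sum_{u\in\Z^s}
w_{a,y,z}(b)\prod_{\omega\in\{0,1\}^s,\ \omega\neq0}\Phi(ab+\omega\cdot u),$$
where $\Phi=\Delta_y\Delta_zF$ and
$$w_{a,y,z}(b)=f(b)F(ab+y)F(ab+z)F(ab+y+z).$$
Let $\Phi_j(u)$ be the product of $\Phi(\omega\cdot u)$ over those $\omega$
whose first non-zero coordinate is the $j$-th. If
$\epsilon_1,\ldots,\epsilon_s$ is the standard basis of $\Z^s$, the product
over $\omega\neq0$ above equals $\prod_{j=1}^s\Phi_j(u+ab\,\epsilon_j)$.
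When it is non-zero, all the $ab+u_j$ lie in $[N]$, as does $ab$. We may
therefore set each $\Phi_j$ equal to zero outside $[-N,N]^s$. By
Lemma~\ref{cs} the sum over $b$ and $u$ is
$O(N^sM\|w_{a,y,z}\|_{s,M})$, so that
$$\|F\|_{k,N}^{2^k}\ll\frac1{HN^2}\sum_{a\in\calA}\ \sum_{|y|,|z|<N}
\|w_{a,y,z}\|_{s,M}.$$
Since $\sum_{y,z}U_s(w_{a,y,z})=\sum_hI(a,h)$, H\"older's inequality gives
(\ref{dual}).

{\em Step} 2. By Fourier inversion,
$I(a,h)=\int_\T\overline{\hat g(a\xi)}\,\hat G(\xi)\,|\hat G(\xi)|^2\,d\xi$.
As $\int_\T|\hat G|^2\leq N$, Cauchy--Schwarz yields
$$|I(a,h)|^2\leq N\int_\T|\hat g(a\xi)|^2|\hat G(\xi)|^4\,d\xi
=N\int_\T|\hat g(\eta)|^2\,\frac1a\sum_{a\xi=\eta}|\hat G(\xi)|^4\,d\eta.$$
Parseval's identity on $\Z/a\Z$ shows that
$$\frac1a\sum_{a\xi=\eta}|\hat G(\xi)|^2\leq
\sum_{c\in\Z/a\Z}\Big(\sum_{x\equiv c}|G(x)|\Big)^2
\leq a\,(2N/a)^2\leq8MN.$$
Hence $|I(a,h)|^2\leq8MN^2\int_\T|\hat g(\eta)|^2
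\max_{a\xi=\eta}|\hat G(\xi)|^2\,d\eta$. We square (\ref{dual}), apply
Cauchy--Schwarz in $(a,h)$ and insert this bound, to obtain
\begin{equation}\label{arcs}
\|F\|_{k,N}^{2^{2k-1}}\ll\frac1{M^{s+1}}\sum_{h\in\Z^s}\int_\T
\big|\widehat{\Delta_hf}(\eta)\big|^2R(h,\eta)\,d\eta.
\end{equation}

{\em Step} 3. Parseval's identity gives
$\sum_h\int_\T|\widehat{\Delta_hf}|^2\leq M^{s+1}$. By Lemma~\ref{minor}
the complement of $\frM$ therefore contributes $O(H^{-1/2^m})$ to
(\ref{arcs}). For $\eta\in\frM$ we have
$\sum_h|\widehat{\Delta_hf}(\eta)|^2\leq M^{s+2}\rho$. Indeed, as
$\rho\leq1$, this is clear for $s=0$, while for $s\geq1$ formula
(\ref{square}) gives
$$\sum_h\big|\widehat{\Delta_hf}(\eta)\big|^2
=\sum_y\e(\eta y)\,U_s(\Delta_yf)\leq\sum_yU_s(\Delta_yf)
=U_{s+1}(f)\leq M^{s+2}\rho.$$
So $\frM$ contributes at most $(2Q^2/N)M\rho\leq Q^2\rho$. $\Box$

\section{Almost prime values of linear polynomials}\label{two}

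The following statement is our substitute for the Green--Tao--Ziegler
theorem.

\begin{theorem}\label{almost}
Let $\psi_i(x,y)=a_ix+b_iy+c_i$, $i=1,\ldots,r$, be polynomials with
positive integer coefficients and pairwise different ratios $a_i/b_i$.
Suppose that no prime divides all the values of $\psi_1\cdots\psi_r$ on
$\Z^2$. Let $D$ be a positive integer. Then there are positive integers
$x,y$ such that each $\psi_i(x,y)$ is a product of $r+1$ primes, at least
$r$ of which are congruent to $1$ modulo $D$.
\end{theorem}

In this section $M$ is an integer tending to infinity, and
$$L=\lceil\log M\rceil,\qquad Z=\exp(L^{1/3}),\qquad W=\prod_{p\leq Z}p.$$
The exponents $A$, $B$, $B_j$ are positive and independent of $M$. Implied
constants may depend on them, on $D$ and on the $\psi_i$. Note that $Z$
eventually exceeds any fixed power of $L$.

The Siegel--Walfisz theorem \cite[Ch.~22]{D} says that for any $A$ and $B$
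\begin{equation}\label{sw}
\sum_{p\leq Y,\ p\equiv b\bmod q}\log p=\frac{Y}{\varphi(q)}+O(ML^{-A}),
\end{equation}
uniformly for $Y\leq M$, $q\leq L^B$ and $b$ coprime to $q$. Like Tao and
Ter\"av\"ainen \cite{TT}, we compare the primes with the integers coprime
to $W$. These are counted by Brun's truncated inclusion--exclusion.

\begin{lemma}\label{brun}
Let $d=1$ or $2$. For each prime $p\leq Z$ let $E_p\subset\Z^d$ be a set of
density $\delta_p$, defined by congruences modulo a power of $p$ not
exceeding $Z^2$. Suppose that $\sum\delta_p\ll\log L$. Then for any $A$ and
any integer $Y\geq1$ the number of points of $[Y]^d$ lying in no $E_p$ is
$$Y^d\prod_{p\leq Z}(1-\delta_p)+O(Y^dL^{-A}+Y^{d-1}M^{1/2}).$$
\end{lemma}
{\em Proof.} Let $\ell=\lceil L^{1/3}\rceil$. There are $Z^{O(\ell)}$ sets
$J$ of at most $\ell$ primes $p\leq Z$. By the Chinese remainder theorem,
$\bigcap_{p\in J}E_p$ contains
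$Y^d\prod_{p\in J}\delta_p+O(Z^{O(\ell)}Y^{d-1})$ points of $[Y]^d$. These
errors add up to $O(Y^{d-1}M^{1/2})$. If we keep only the terms with
$|J|<\ell$ in the inclusion--exclusion formula, or in the expansion of
$\prod(1-\delta_p)$, then by Bonferroni's inequalities the error is at most
the total size of the terms with $|J|=\ell$. Finally,
$$\sum_{|J|=\ell}\ \prod_{p\in J}\delta_p
\leq\frac{(\sum\delta_p)^\ell}{\ell!}\ll2^{-\ell}\ll L^{-A}.\qquad\Box$$

\medskip

{\em Proof of Theorem~\ref{almost}.} Define two functions supported on
$[M]$ as follows. Let $\vartheta(n)=L^{-1}\log n$ if $n\in[M]$ is prime, let
$\nu(n)=L^{-1}W/\varphi(W)$ if $n\in[M]$ is coprime to $W$, and let all
other values be zero. By Mertens' estimate $W/\varphi(W)\ll\log Z$, so for
large $M$ both functions take values in $[0,1]$. Put $f_1=\vartheta-\nu$.

{\em Step} 1. For any $A$ and $B$ we have
\begin{equation}\label{major}
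\hat f_1(\eta)\ll ML^{-A}\quad\text{whenever }\|q\eta\|\leq L^B/M
\text{ for some positive integer }q\leq L^B.
\end{equation}
Splitting into classes modulo $q$ and summing by parts loses only a factor
$O(L^{2B})$. So it suffices to show that the sum of $f_1(n)$ over
$n\leq Y$, $n\equiv b\bmod q$, is $O(ML^{-A})$ for every $A$, uniformly in
$b$, $q\leq L^B$ and $Y\leq M$.

If $(b,q)>1$, then $\nu$ vanishes on the class of $b$, and this class
contains at most one prime. If $(b,q)=1$, we use Lemma~\ref{brun}, taking
for $E_p$ the set $p\Z$ when $p\nmid q$, and the complement of the class of
$b$ modulo $p^{\val_p(q)}$ when $p\mid q$. The lemma applies since $q$ has
$O(\log L)$ prime factors, and
$\prod(1-\delta_p)=\varphi(W)/(W\varphi(q))$. Thus the sum of $\nu$ is
$Y/(L\varphi(q))+O(ML^{-A})$. By (\ref{sw}) the same holds for $\vartheta$.

{\em Step} 2. For a fixed power $H$ of $L$, let $\calP_H$ be the set of
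primes $p\equiv1\bmod D$ in $(H/2,H]$, and put
$$T_Hf(n)=L^{-1}\sum_{p\in\calP_H,\ p\mid n}f(n/p).$$
For large $M$ an integer in $[M^2]$ has at most $L$ prime factors greater
than $L/2$. Hence all the functions obtained below by applying such
operators to $\vartheta$, $\nu$ or $f_1$ are bounded by $1$.

We claim that for any $k\geq2$ and any $A$ there are positive integers
$B_2,\ldots,B_k$ such that
\begin{equation}\label{uniform}
\|f_k\|_{k,N_k}\ll L^{-A},
\end{equation}
where $H_j=L^{B_j}$, $f_j=T_{H_j}f_{j-1}$, $N_1=M$ and $N_j=H_jN_{j-1}$.
To see this, apply Proposition~\ref{raise} to the function
$L^{-1}f_{k-1}$ on $[N_{k-1}]$, with $H=H_k$ and $\calA=\calP_{H_k}$. First
choose $B_k$ so that the term $H^{-1/2^m}$ is at most $L^{-2^{2k-1}A}$. Now
$Q$ is a fixed power of $L$, and we need $\rho\ll Q^{-2}L^{-2^{2k-1}A}$.
For $k=2$ this holds by (\ref{major}). For $k\geq3$ it holds for suitable
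$B_2,\ldots,B_{k-1}$, by induction on $k$.

From now on take $k=r+1$ and $A=2r^2+2r+1$ in (\ref{uniform}), and write
$N=N_k$ and $T=T_{H_k}\cdots T_{H_2}$. Thus $f_k=T\vartheta-T\nu$.

{\em Step} 3. Let $Y=\lfloor2^{-r}N/\max_i(a_i+b_i+c_i)\rfloor$, so that
$1\leq\psi_i\leq2^{-r}N$ on $[Y]^2$. For functions $g_1,\ldots,g_r$
supported on $[N]$ and bounded by $1$, put
$$\Sigma(g_1,\ldots,g_r)=\sum_{(x,y)\in\Q^2}1_{[Y]}(x)\,1_{[Y]}(y)
\prod_{j=1}^rg_j(\psi_j(x,y)),$$
all functions being extended by zero to $\Q$. Fix $i$, and use
$n=\psi_i(x,y)$ and $y$ as coordinates on $\Q^2$. In these coordinates
each of the $r+1$ polynomials $x$, $y$ and $\psi_j$, $j\neq i$, has a
non-zero coefficient of $y$, because its linear part is not proportional to
that of $\psi_i$. So each of the $r+1$ factors other than $g_i(n)$ is a
function of $y+nv$ for some $v\in\Q$, and this function is non-zero at no
more than $N$ points. Lemma~\ref{cs} with $\Gamma=\Q$ gives
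$\Sigma(g_1,\ldots,g_r)\ll N^2\|g_i\|_{r+1,N}$. Changing one argument at a
time and using (\ref{uniform}) we find that
\begin{equation}\label{compare}
\Sigma(T\vartheta,\ldots,T\vartheta)=\Sigma(T\nu,\ldots,T\nu)
+O(N^2L^{-2r^2-2r-1}).
\end{equation}

{\em Step} 4. It remains to bound the main term from below. Choose $r^2$
different primes $p_{ij}\in\calP_{H_j}$, for $1\leq i\leq r$ and
$2\leq j\leq r+1$, and put $d_i=\prod_jp_{ij}$. For $p\leq Z$ let $E_p$ be
the set of $(x,y)\in\Z^2$ such that
$\val_p(\psi_i(x,y))\neq\val_p(d_i)$ for some $i$. It is defined by
congruences modulo $p^2$. If $(x,y)\in[Y]^2$ lies in no $E_p$, then each
$\psi_i(x,y)/d_i$ is an integer coprime to $W$, and is at most $M$ since
$d_i>2^{-r}N/M$. So when we expand $T$, the term of
$\Sigma(T\nu,\ldots,T\nu)$ indexed by $(p_{ij})$ and $(x,y)$ is at least
$L^{-r^2-r}$. All other terms are non-negative.

If $p$ is none of the $p_{ij}$, our hypothesis gives $\delta_p<1$ and
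$\delta_p\leq r/p$. If $p=p_{ij}$ and $M$ is large, then $p\mid\psi_i$ on a
set of density $1/p$. Inside it, each of the conditions $p^2\mid\psi_i$ and
$p\mid\psi_{i'}$, $i'\neq i$, defines a set of density $1/p^2$. Hence
$1-\delta_p\geq1/p-r/p^2\geq1/(2p)$. By Mertens' estimates,
$$\sum_{p\leq Z}\delta_p\ll\log L,\qquad
\prod_{p\leq Z}(1-\delta_p)\gg\frac{L^{-r}}{d_1\cdots d_r}.$$
As $d_i\leq L^{O(1)}$ and $Y\gg N\geq M$, Lemma~\ref{brun} shows that
$\gg N^2L^{-r}/(d_1\cdots d_r)$ points of $[Y]^2$ lie in no $E_p$.

By the prime number theorem modulo $D$ we have
$\sum_{p\in\calP_{H_j}}1/p\gg1/\log L$. For large $M$ this sum exceeds
$1/L$ even after any $r^2$ of its terms are removed. The sum of
$1/(d_1\cdots d_r)$ over all choices of $(p_{ij})$ is thus at least
$L^{-r^2}$, and
$$\Sigma(T\nu,\ldots,T\nu)\gg N^2L^{-2r^2-2r}.$$
By (\ref{compare}), for large $M$ there is $(x,y)\in[Y]^2$ with
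$T\vartheta(\psi_i(x,y))>0$ for all $i$. Then each $\psi_i(x,y)$ is a prime
multiplied by one prime from each of
$\calP_{H_2},\ldots,\calP_{H_{r+1}}$. $\Box$

\section{Locally soluble fibres in pencils}\label{three}

Let $\AA_\Q$ be the ad\`ele ring of $\Q$. For a smooth integral variety $X$
with a dominant morphism $\pi:X\to\P^1$, the group $\Brv(X)$ consists of the
elements of $\Br(X)$ whose image in $\Br(\Q(X))$ comes from
$\Br(\Q(\P^1))$. We write $X(\AA_\Q)^\Brv$ for the set of adelic points
orthogonal to it under the Brauer--Manin pairing. The following is
\cite[Thm.~3.1]{HSW}.

\begin{theorem}[Harpaz, Skorobogatov, Wittenberg]\label{main}
Let $\pi:X\to\P^1$ be a smooth surjective morphism, where $X$ is a
geometrically integral variety over $\Q$. Suppose that there are fibres
$X_1,\ldots,X_r$ above distinct rational points such that

\smallskip
{\rm (a)} every other fibre has a geometrically integral irreducible
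component;

\smallskip
{\rm (b)} each $X_i$ has an irreducible component in whose function field
the algebraic closure $K_i$ of $\Q$ is abelian over $\Q$.

\smallskip\noindent
Then $\P^1(\Q)\cap\pi(X(\AA_\Q))$ is a dense subset of
$\pi\big(X(\AA_\Q)^\Brv\big)$, for the topology induced from
$\prod_v\P^1(\Q_v)$.
\end{theorem}

We need two standard tools of the fibration method. The first is Harari's
formal lemma \cite[Cor.~2.6.1]{H}, see also \cite[Thm.~13.4.3]{CSk}.

\begin{lemma}[Harari]\label{formal}
Let $X^0$ be a dense open subset of a smooth, geometrically integral
variety $X$ over $\Q$, and let $\calB\subset\Br(X^0)$ be a finite subgroup.
Let $(P_v)\in X^0(\AA_\Q)$ be orthogonal to $\calB\cap\Br(X)$. For any
finite set of places $S_0$ there is a point of $X^0(\AA_\Q)$ which is
orthogonal to $\calB$ and agrees with $(P_v)$ at the places of $S_0$.
\end{lemma}

The second is a consequence of the Lang--Weil estimate \cite{LW}, compare
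\cite[Lemma~1.2]{CSS}. We use this estimate in the following form: given a
morphism of schemes of finite type over $\Z$, for all large $p$ every
geometrically integral fibre above an $\F_p$-point has an $\F_p$-point.

\begin{lemma}\label{lw}
Under the assumptions of Theorem~\ref{main}, there are a finite set of
primes $S_1$ and a model $\calX\to\P^1$ of $\pi$ over $\Z[S_1^{-1}]$ with
the following property. Let $\tau\in\P^1(\Q)$ and $p\notin S_1$. Suppose
that $p$ splits completely in $K_i$ whenever $\tau$ and $\pi(X_i)$ have the
same reduction modulo $p$. Then $\tau$ lifts to a point of $\calX(\Z_p)$.
\end{lemma}
{\em Proof.} The generic fibre of $\pi$ is geometrically integral by (a).
(If (a) is assumed only for closed fibres, apply Hilbert's irreducibility
theorem to the algebraic closure of $\Q(\P^1)$ in $\Q(X)$.) So the fibres
are geometrically integral outside a finite set $\Xi$ of closed points,
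which we take to contain the $\pi(X_i)$. Above each point of $\Xi$ choose a
component as in (a) or (b). It is a smooth, geometrically integral variety
over the residue field of the point in the first case, and over $K_i$ in
the second.

For large $S_1$, the morphism $\pi$ extends to a smooth morphism
$\calX\to\P^1$ with geometrically integral fibres outside the closure of
$\Xi$, this closure is \'etale over $\Z[S_1^{-1}]$, and each chosen
component extends to a subscheme of $\calX$ with geometrically integral
fibres over the ring of $S_1$-integers of the corresponding field. By our
hypothesis, the fibre of $\calX$ above $\tau\bmod p$ contains a
geometrically integral $\F_p$-variety from one of these finitely many
families. After enlarging $S_1$, independently of $\tau$, it has an
$\F_p$-point. Hensel's lemma lifts this to a $\Z_p$-point above $\tau$.
$\Box$

\medskip

{\em Proof of Theorem~\ref{main}.} We first check the inclusion. Suppose
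that the fibre $X_\tau$ above $\tau\in\P^1(\Q)$ has an adelic point, and let
$\alpha\in\Br(\Q(\P^1))$ satisfy $\pi^*\alpha\in\Br(X)$. As $\pi$ is smooth,
the residue of $\alpha$ at $\tau$, an element of $H^1(\Q,\Q/\Z)$, becomes
zero on $X_\tau$. It then vanishes over every $\Q_v$, so it is zero. Hence
$\pi^*\alpha$ is constant on $X_\tau$, and is orthogonal to $X_\tau(\AA_\Q)$
by reciprocity.

To prove density we may assume $r\geq1$, adding a fibre with $K_1=\Q$ if
necessary. Let $(P_v)\in X(\AA_\Q)^\Brv$, let $S_0$ be a finite set of
places containing $\infty$, and let $\Omega_v$ be an open neighbourhood of
$\pi(P_v)$ for each $v\in S_0$. We must find a rational $\tau$ in all the
$\Omega_v$ with $X_\tau(\AA_\Q)\neq\emptyset$. The maps
$X(\Q_v)\to\P^1(\Q_v)$ are open, since $\pi$ is smooth.

{\em Step} 1. Let $C$ be the connected component of $P_\infty$ in $X(\R)$.
The open set $\Omega_\infty\cap\pi(C)$ contains a closed arc with distinct
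rational end points which avoids the $\pi(X_i)$. Choose a coordinate $t$ on
$\P^1$ in which this arc is $0\leq t\leq\infty$. Then $X_i$ lies above
$t=-e_i$ with $e_i>0$, and by rescaling $t$ we make the $e_i$ integers.
Moving $P_\infty$ within $C$ does not affect the Brauer--Manin pairing, so
we may assume $0<t(P_\infty)<\infty$.

{\em Step} 2. Let $X^0$ be the complement in $X$ of the fibres above
$\infty,-e_1,\ldots,-e_r$. Let $\calB\subset\Br(X^0)$ be the finite group
generated by the cyclic algebras $(\chi,t+e_i)$, for all $i$ and all
characters $\chi:\Gal(K_i/\Q)\to\Q/\Z$. By definition
$\calB\cap\Br(X)\subset\Brv(X)$. Orthogonality to this finite group is an
open condition on $X(\AA_\Q)$, in which $X^0(\AA_\Q)$ is dense. So
Lemma~\ref{formal} gives a point of $X^0(\AA_\Q)$ orthogonal to $\calB$
whose $t$-coordinates $\tau_v$ satisfy $\tau_\infty>0$ and
$\tau_v\in\Omega_v$ for $v\in S_0$.

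Let $S$ be a finite set of primes containing $S_1$, the primes of $S_0$,
the primes ramified in some $K_i$, and the finitely many $p$ for which some
$\tau_p+e_i$ is not a unit. The local invariants of $(\chi,\tau_v+e_i)$
vanish at all other places, including $\infty$. Hence for all $i$ and all
characters $\chi$ of $\Gal(K_i/\Q)$ we have
\begin{equation}\label{sum}
\sum_{p\in S}\inv_p(\chi,\tau_p+e_i)=0.
\end{equation}

{\em Step} 3. Let $\mu_0$ be a product of powers of primes of $S$ such that
$\mu_0\tau_p\in\Z_p$ for all $p\in S$. For $p\in S$, the following
conditions hold for all $(\lambda,\mu)\in\Z_p^2$ near
$(\mu_0\tau_p,\mu_0)$:
\begin{enumerate}
\item $\lambda/\mu$ lies in $\pi(X(\Q_p))$, and also in $\Omega_p$ if
$p\in S_0$;
\item for each $i$, the numbers $(\lambda+e_i\mu)/\mu_0$ and $\tau_p+e_i$
have the same valuation and the same class modulo norms from
$K_i\otimes\Q_p$.
\end{enumerate}
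By the Chinese remainder theorem there are a positive integer $\lambda_0$
and a power $D$ of $\prod_{p\in S}p$ such that (1) and (2) hold at every
$p\in S$ for all pairs
$$(\lambda,\mu)=(\lambda_0+Dx,\ \mu_0+Dy),\qquad x,y\in\Z.$$
By the Kronecker--Weber theorem we may increase $D$ so that every prime
congruent to $1$ modulo $D$ splits completely in all the $K_i$.

By (2), the part $n_i$ of $\lambda+e_i\mu$ composed of primes of $S$ does
not depend on $(x,y)$. Thus $\psi_i(x,y)=(\lambda+e_i\mu)/n_i$ is a
polynomial with positive integer coefficients, with $a_i/b_i=1/e_i$, and
its values have no prime factor in $S$. A prime $p\notin S$ divides no
$\psi_i(x,y)$ if we choose $x,y$ so that
$(\lambda,\mu)\equiv(1,0)\bmod p$. Hence Theorem~\ref{almost} applies. Fix
the positive integers $x,y$ that it provides, so that $\psi_i(x,y)$ is the
product of a prime $p_i\notin S$ and of primes which split completely in
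$K_i$.

Consider the algebra $(\chi,(\lambda+e_i\mu)/\mu_0)$ over $\Q$, where
$\chi$ is a character of $\Gal(K_i/\Q)$. Its real invariant is zero by
positivity. Its invariants at the primes of $S$ add up to zero, by (2) and
(\ref{sum}). At $p\notin S$ its invariant is
$\val_p(\psi_i(x,y))\,\chi(\Frob_p)$. The reciprocity law gives
$\chi(\Frob_{p_i})=0$ for all $\chi$, so $p_i$ too splits completely in
$K_i$.

Put $\tau=\lambda/\mu>0$. By Step 1 and (1), $\tau$ lies in all the
$\Omega_v$, and $X_\tau$ has points over $\R$ and over $\Q_p$ for $p\in S$.
If $p\notin S$ and $\tau$ reduces to $-e_i$ modulo $p$, then $p$ divides
$\psi_i(x,y)$, and so splits completely in $K_i$. By Lemma~\ref{lw}, $\tau$
lifts to $\calX(\Z_p)$ for every $p\notin S$. Therefore
$X_\tau(\AA_\Q)\neq\emptyset$. $\Box$

\medskip

\noindent{\bf Remark}. The results that are deduced in \cite[Section~3]{HSW}
from Theorem~\ref{main} no longer depend on the Green--Tao--Ziegler theorem
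either. They include the version for proper varieties
\cite[Thm.~3.3]{HSW}, the application to pencils of conics and
Severi--Brauer varieties \cite[Cor.~3.4]{HSW}, and the Hasse principle and
weak approximation for the systems of cyclic norm equations in
\cite[Thm.~1.3]{HSW}.

\end{document}
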